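\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\cP}{\mathcal P}
\newcommand{\E}{\mathbb E}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Blaschke--Santal\'o inequalities for costs\\ beyond unconditional potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We extend the cost inequality of Kolesnikov, Livshyts and Rotem in two ways.
Their Steiner condition is replaced by a weaker condition on sublevel sets
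and, for the exponent two, the coordinate axes are replaced by orthogonal
subspaces of any dimensions. With a single subspace the potential need only
be even. In that case the result says that
$\sqrt{f(x)g(y)}\le h(\frac{x+y}2,\ip xy)$ implies
$(\int f\int g)^{1/2}\le\int h(z,|z|^2)\,dz$, for even $f,g$ and for
log-concave $h$ which is even in its first variable and nonincreasing in its
second. This contains Rotem's recent weighted Santal\'o inequality and
extends it to two different weights. The proof moves the graph of an optimal
transport map along a heat flow.
\end{abstract}

\section{Introduction and main results}

Let $K\subset\R^n$ be an origin-symmetric convex body with polar body
$K^\circ$. According to the inequality of Blaschke and Santal\'o,
\[
 |K|\,|K^\circ|\le|B_2^n|^2 .
\]
Meyer and Pajor \cite{MP} gave a proof by Steiner symmetrization, and
\cite{FMZ} surveys the subject. The version for functions is due to Ball
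\cite{Ball}: if $\varphi$ is even, with Legendre transform $\varphi^*$, then
\begin{equation}\label{eq:Ball}
 \int e^{-\varphi}\int e^{-\varphi^*}\le(2\pi)^n .
\end{equation}

Cordero-Erausquin \cite{CE} asked whether volume can be replaced by any even
log-concave measure $\mu$. Klartag \cite{Klartag} proved the corresponding
form of \eqref{eq:Ball}, and symmetrization handles unconditional $\mu$
\cite{FMZ}. The question has just been settled by Rotem \cite{Rotem}. He
showed that, for $q>0$ and even $f,g\ge0$ with $f(x)g(y)\le(1-\ip xy)_+^q$,
\begin{equation}\label{eq:Rotem}
 \int f\,d\mu\int g\,d\mu\le\Bigl(\int(1-|x|^2)_+^{q/2}\,d\mu\Bigr)^2,
\end{equation}
and deduced that $\mu(K)\mu(K^\circ)\le\mu(B_2^n)^2$.

A different line of work replaces the inner product by a cost $c(x,y)$
\cite{CKLR,Kol,LMR,KLR}. Fix $p>1$, put $p'=p/(p-1)$, and let
$\phi^c(y)=\sup_x\{c(x,y)-\phi(x)\}$. For $x,y$ in one open orthant,
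$x^{1/p}y^{1/p'}$ denotes their coordinatewise geometric mean in that orthant.
Kolesnikov, Livshyts and Rotem \cite[Theorem~1.1]{KLR} consider an
unconditional potential $V$ and a cost $c<+\infty$ with
$c(x,y)\ge pV(x^{1/p}y^{1/p'})$ on each orthant. Splitting off any one
coordinate as $x=(X,s)$, $y=(Y,t)$, they assume the Steiner condition
\begin{equation}\label{eq:SC}
 c\Bigl(\bigl(X,\tfrac{s_2-s_1}2\bigr),\bigl(\tfrac{Y_1+Y_2}2,t\bigr)\Bigr)
 \le\tfrac12c((X,s_2),(Y_1,t))+\tfrac12c((X,s_1),(Y_2,-t)).
\end{equation}
Their conclusion, for even convex coercive $\phi$ and $\psi=\phi^c$, is
\begin{equation}\label{eq:main}
 \Bigl(\int e^{-\phi}\Bigr)^{1/p}\Bigl(\int e^{-\psi/(p-1)}\Bigr)^{1/p'}
 \le\int e^{-V}.
\end{equation}

This theorem allows nonlinear costs, but needs $n$ reflection symmetries.
Inequality \eqref{eq:Rotem} needs only evenness, but involves one inner
product and one weight, evaluated separately at $x$ and at $y$. We prove a
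theorem which contains both.

Fix an orthogonal decomposition $\R^n=E_1\oplus\dots\oplus E_N$ into
\emph{blocks}, and an integer $0\le k\le N$ such that $E_1,\dots,E_k$ are
lines. The other blocks have arbitrary dimensions. Write
$x=(x_1,\dots,x_N)=(\hat x,x')$, where $\hat x\in\R^k$ and
$x'\in E=E_{k+1}\oplus\dots\oplus E_N$, and set
\[
 [x',y']=\bigl(\ip{x_j}{y_j}\bigr)_{j>k}\in\R^{N-k}.
\]
Let $R_j$ be the map which changes the sign of $x_j$. A function of
$(m,s)\in E\times\R^{N-k}$ with values in $(-\infty,\infty]$ is
\emph{admissible} if it is even in each $m_j$, is nondecreasing in each $s_j$,
and has closed convex sublevel sets.

A cost $c:\R^n\times\R^n\to[-\infty,\infty]$ satisfies the \emph{weak Steiner
condition} if $c(R_jx,R_jy)=c(x,y)$ for all $j$ and if, for each $j<N$,
\begin{equation}\label{eq:WS}
 c\Bigl(\frac{x+\tilde x}2,\frac{y+\tilde y}2\Bigr)
 \le\max\{c(x,y),c(\tilde x,\tilde y)\}
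\end{equation}
whenever $x_i=\tilde x_i$ for $i\ne j$ and $y_i=\tilde y_i$ for $i\le j$.

\begin{theorem}\label{thm:main}
Let $p>1$, with $p=2$ unless $k=N$. Suppose that $\Phi(z,\cdot,\cdot)$ is
admissible for every $z\in\R^k$, and that
$V(x)=\Phi(\hat x,x',[x',x'])$ is measurable. Let $c$ satisfy the weak Steiner
condition and
\begin{equation}\label{eq:lower}
 c(x,y)\ge p\,\Phi\Bigl(\hat x^{1/p}\hat y^{1/p'},\frac{x'+y'}2,[x',y']\Bigr)
\end{equation}
whenever $\hat x,\hat y$ lie in the same open orthant of $\R^k$. Then
\eqref{eq:main} holds for all even measurable
$\phi,\psi:\R^n\to(-\infty,\infty]$ with $\phi(x)+\psi(y)\ge c(x,y)$.
\end{theorem}

When $k=N$, the function $\Phi=V$ is an arbitrary measurable potential. This
case already contains the theorem of \cite{KLR}, under a strictly weaker
condition on the cost and without convexity of $\phi$; see
Remark~\ref{rem:KLR} and Section~\ref{sec:examples}. The main novelty is the
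case $k<N$, for which there is a natural model cost.

\begin{corollary}\label{cor:model}
Let $k=0$, $p=2$, and let $\Phi$ be convex and admissible. Then
\eqref{eq:main} holds for the cost
\begin{equation}\label{eq:model}
 c_\Phi(x,y)=2\Phi\Bigl(\frac{x+y}2,\ip{x_1}{y_1},\dots,\ip{x_N}{y_N}\Bigr)
\end{equation}
and the potential $V(x)=\Phi(x,|x_1|^2,\dots,|x_N|^2)$. The pair
$\phi=\psi=V$ satisfies the constraint and gives equality.
\end{corollary}

For $N=1$ there is no symmetry assumption other than evenness. If
$d\mu=e^{-U}dx$, the choice $\Phi(m,s)=U(m)-\frac q2\log(1-s)_+$ gives
\eqref{eq:Rotem}, since $2U(\frac{x+y}2)\le U(x)+U(y)$. Because $U$ is only
evaluated at the midpoint, the two weights may now differ.

\begin{corollary}\label{cor:weights}
Let $d\mu_i=e^{-U_i}dx$, $i=0,1,2$, be even measures, with $U_0$ convex and
lower semicontinuous and $2U_0(\frac{x+y}2)\le U_1(x)+U_2(y)$. Then
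\[
 \mu_1(K)\,\mu_2(K^\circ)\le\mu_0(B_2^n)^2
\]
for every symmetric convex body $K$. In particular, for symmetric convex
bodies $C_1,C_2$,
\begin{equation}\label{eq:bodies}
 |K\cap C_1|\,|K^\circ\cap C_2|\le\Bigl|B_2^n\cap\frac{C_1+C_2}2\Bigr|^2 .
\end{equation}
\end{corollary}

For $C_1=C_2$, inequality \eqref{eq:bodies} is Rotem's theorem for uniform
measures. For $C_1,C_2\subset K=B_2^n$ it is the multiplicative
Brunn--Minkowski inequality.

The proof owes much to \cite{Rotem}. Adapting the method of Kim and Milman
\cite{KM}, Rotem found a diffusion on the ball which preserves log-concavity,
and continued the potential outside the ball by its minimal convex extension.
Section~\ref{sec:flow} carries these two ideas over to a paraboloid. His flow
moves $x$ and $y$ separately, which is not suited to a cost depending on the
midpoint. We instead move the graph of the optimal transport map inside
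$\R^{2d}$, where $d$ is the dimension of a block, and follow its area for a
quadratic form of signature $(d,d)$. This geometry of transport maps appears
in the work of Kim, McCann and Warren \cite{KMW}. The moved graph remains
monotone but need not be the graph of a gradient, so we first extend
\eqref{eq:Ball} to monotone graphs. Our symmetrization is a variant of the
argument of \cite{MP}, as used in \cite{CKLR,Kol,KLR}, and the passage from
level sets to functions is the one systematized in \cite{LMR}.

Section~\ref{sec:gauss} treats monotone graphs with the Gaussian weight, and
Section~\ref{sec:flow} constructs the flow. They are combined in
Section~\ref{sec:block}. The proof of Theorem~\ref{thm:main} is completed in
Section~\ref{sec:sym}. Section~\ref{sec:BL} derives a Brascamp--Lieb
inequality, and Section~\ref{sec:examples} discusses examples and the limits
of the result. The logarithmic Brunn--Minkowski inequality announced in
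\cite{OpenAI} is not used.

\section{Preliminaries}

We use the convention $0\cdot\infty=0$. The Pr\'ekopa--Leindler inequality
says that, for $0<\theta<1$, the bound
$f(x)^\theta g(y)^{1-\theta}\le h(\theta x+(1-\theta)y)$ implies
$(\int f)^\theta(\int g)^{1-\theta}\le\int h$. By an exponential substitution,
the same is true on an orthant with $x^\theta y^{1-\theta}$ in place of the
arithmetic mean. It also implies that marginals of log-concave functions are
log-concave.

Two results on transport are needed. First, for probability densities
$\rho_0,\rho_1$ of bounded support there is a convex $\varphi$ whose gradient
pushes $\rho_0$ to $\rho_1$, and $\nabla\varphi$ is unique $\rho_0$-almost
everywhere \cite{Brenier}. Whenever the gradient of a convex function pushes
one density $\rho_0$ to another density $\rho_1$, we have \cite{McCann}
\begin{equation}\label{eq:MA}
 \rho_0=\rho_1(\nabla\varphi)\det\nabla^2\varphi
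 \qquad\rho_0\text{-almost everywhere},
\end{equation}
with the Hessian in the sense of Alexandrov.

Second, every even probability density $\varrho$ of bounded support is a
\emph{moment measure}: there is an even convex Lipschitz function $\varphi$ on
$\R^d$ with $\int e^{-\varphi}=1$ whose gradient pushes $e^{-\varphi}$ to
$\varrho$. Indeed, Cordero-Erausquin and Klartag \cite{CEK} provide an
essentially continuous convex solution, unique up to translation. By
uniqueness it can be taken even. Its gradient is bounded, so essential
continuity makes it finite everywhere.

Finally, we record an approximation. Let $\Phi\not\equiv\infty$ be convex and
admissible, with $\Phi\ge\sum_js_j-C$. Then
\begin{equation}\label{eq:approx}
 \Phi_i\uparrow\Phi\quad\text{for some Lipschitz convex admissible }
 \Phi_i\ge\textstyle\sum_js_j-C.
\end{equation}
One takes maxima of finitely many affine minorants and their reflections,
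noting that an affine minorant has nonnegative slopes in $s$. The integrals
of $e^{-\Phi_i(x',[x',x'])}$ converge by dominated convergence.

\section{The Gaussian inequality for monotone graphs}\label{sec:gauss}

For the graph of a gradient, the following lemma is the functional affine
isoperimetric inequality; see \cite{CFGLSW}. The general case uses the Hessian
of the moment potential as a Stein kernel, an idea of Fathi \cite{Fathi}.

\begin{lemma}\label{lem:gauss}
Let $x,y:\R^d\to\R^d$ be odd and locally Lipschitz. Assume that $(x,y)$ is
injective and that $\ip{x(a)-x(b)}{y(a)-y(b)}\ge0$ for all $a,b$. Let $G$ be
the symmetric part of $Dx^TDy$. Then, for every $\kappa>0$,
\[
 \int e^{-\kappa\ip xy/2}\sqrt{\det G}\le(2\pi/\kappa)^{d/2}.
\]
\end{lemma}

\begin{proof}
By scaling we take $\kappa=1$, and it is enough to integrate over a centered
ball $D$. Replacing $x$ by $x+\varepsilon y$ increases $G$ and changes
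$\ip xy$ by $O(\varepsilon)$ on $D$. Hence we may assume that increments
satisfy $\ip{\Delta x}{\Delta y}\ge\varepsilon|\Delta y|^2$, that is,
$|\Delta x-2\varepsilon\Delta y|\le|\Delta x|$. Then $x$ is injective.
Kirszbraun's theorem, applied to $x\mapsto x-2\varepsilon y$, gives $y=F(x)$
with $F$ Lipschitz and monotone on $\R^d$. Passing to its odd part, we take
$F$ odd. Let $S\succeq0$ be the symmetric part of $DF$. By the area formula
our integral equals
\[
 I=\int_{x(D)}e^{-\ip x{F(x)}/2}\sqrt{\det S(x)}\,dx .
\]
Assume $I>0$, and let $\varrho$ be the integrand divided by $I$, extended by
zero. This is an even bounded density of bounded support. Let $\varphi$ be its
moment potential, let $Z$ have density $e^{-\varphi}$, and put
$X=\nabla\varphi(Z)$. We claim that
\begin{equation}\label{eq:stein}
 \E\tr\bigl(S(X)\nabla^2\varphi(Z)\bigr)\le\E\ip X{F(X)}.
\end{equation}
For smooth $F$ and $\varphi$ this is an equality, obtained by integrating
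$\operatorname{div}(F(\nabla\varphi)e^{-\varphi})$. In general, mollify both
functions. The integrand on the left is nonnegative, and the mollified
derivatives converge almost everywhere. Fatou's lemma, applied first for
$\varphi$ and then for $F$, gives \eqref{eq:stein}.

For positive definite matrices, $\tr(SB)\ge d+\log\det S+\log\det B$. By the
definition of $\varrho$ and by \eqref{eq:MA}, almost surely
\begin{align*}
 \log\det S(X)&=2\log I+2\log\varrho(X)+\ip X{F(X)},\\
 \log\det\nabla^2\varphi(Z)&=-\varphi(Z)-\log\varrho(X).
\end{align*}
So \eqref{eq:stein} yields
$2\log I\le\E\varphi(Z)-\E\log\varrho(X)-d$. Jensen's inequality gives
$-\E\log\varrho(X)\le\E\varphi^*(X)+\log\int e^{-\varphi^*}$. Also
\[
 \E\varphi(Z)+\E\varphi^*(X)=\E\ip Z{\nabla\varphi(Z)}=d.
\]
Therefore $I^2\le\int e^{-\varphi^*}\le(2\pi)^d$, by \eqref{eq:Ball}.
\end{proof}

\section{A heat flow on the paraboloid}\label{sec:flow}

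Let $\cP=\{\zeta=(z,s)\in\R^d\times\R:s\ge|z|^2\}$ and $\nu=(0,1)$. Define
\[
 A(z,s)=\begin{pmatrix}\Id&2z\\2z^T&4s\end{pmatrix},\qquad
 \Theta(z)=\begin{pmatrix}\Id\\2z^T\end{pmatrix},\qquad
 Lh=\tr(A\nabla^2h)+2d\,h_s .
\]
The matrix $A$ is positive semidefinite on $\cP$, and for all
$\zeta,e\in\R^{d+1}$,
\begin{equation}\label{eq:affine}
 A(\zeta+e)=A(\zeta)+2(e\otimes\nu+\nu\otimes e).
\end{equation}
The columns of $\Theta$ span the tangent space of $\partial\cP$, and
\begin{equation}\label{eq:boundary}
 A(z,|z|^2)=\Theta\Theta^T,\qquad
 (Lh)(z,|z|^2)=\Delta_z\bigl[h(z,|z|^2)\bigr].
\end{equation}

Throughout this section $\Phi$ is smooth, convex and admissible on
$\R^d\times\R$, and $V(z)=\Phi(z,|z|^2)$. We also assume that
$\Phi=\frac b2s-c_0$ at all points of $\cP$ with $s$ large, where $b>0$.

\subsection{The flow inside the paraboloid}

We solve the equation
\begin{equation}\label{eq:PDE}
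 \partial_t\Psi=L\Psi-\ip{A\nabla\Psi}{\nabla\Psi}.
\end{equation}
One solution, valid on all of $\R^{d+1}$, is the affine function
\[
 \ell_{t,\infty}(z,s)=\frac{bs}{2(1+2bt)}+\frac d2\log(1+2bt)-c_0 .
\]

\begin{lemma}\label{lem:flow}
Equation \eqref{eq:PDE} has a smooth solution $\Psi_t$ on
$[0,\infty)\times\cP$, even in $z$ and nondecreasing in $s$, with
$\Psi_0=\Phi$ and the following properties.
\begin{enumerate}
\item[(i)] For each $T$ there is $\varepsilon>0$ such that
$\Psi_t-\ell_{t,\infty}$ and each of its derivatives are
$O(e^{-\varepsilon s})$ on $[0,T]\times\cP$.
\item[(ii)] Each $\Psi_t$ is convex.
\item[(iii)] The number $\kappa_T=2\partial_s\Psi_T(0)$ is positive for $T>0$,
and
\[
 \lim_{T\to\infty}e^{-\Psi_T(0)}(2\pi/\kappa_T)^{d/2}=\int e^{-V}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\omega_t(z,y)$ solve $\partial_t\omega=\Delta\omega$ on
$\R^d\times\R^2$, with initial value
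\[
 \omega_0(z,y)=-(\partial_se^{-\Phi})(z,|z|^2+|y|^2)\ge0.
\]
It is smooth and radial in $y$. By Whitney's theorem on even functions
\cite{Whitney}, it is a smooth function of $t$, $z$ and $s=|z|^2+|y|^2$, whose
derivatives are controlled by finitely many derivatives in $(t,z,y)$. In the
new variables, $\partial_t\omega=L\omega+4\omega_s$. Put
\[
 h_t(z,s)=\int_s^\infty\omega_t(z,\sigma)\,d\sigma>0,\qquad\Psi_t=-\log h_t .
\]
Since $\partial_sL=(L+4\partial_s)\partial_s$, the function $\partial_th-Lh$
does not depend on $s$. It vanishes at infinity, so $\partial_th=Lh$, which is
\eqref{eq:PDE}.

(i) The function $\omega_0$ is the sum of $\frac b2e^{c_0-bs/2}$ and a smooth
function supported in some $\{s\le R^2\}$. The first summand contributes
$e^{-\ell_{t,\infty}}$ to $h_t$. For large $s$, the contribution of the second
is $O(e^{-(\sqrt s-R)^2/4t})$, together with its derivatives. On $(0,T]$ we
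have $\frac b{2(1+2bt)}\le\frac{1-\varepsilon'}{4t}$ for some
$\varepsilon'>0$. Hence $h_te^{\ell_{t,\infty}}-1$ and its derivatives decay
exponentially in $s$, which proves (i).

(ii) We follow the maximum principle of \cite[Lemma~3.3]{Rotem}. For a unit
vector $e\in\R^{d+1}$ put $F=\Psi_{ee}$. Differentiating \eqref{eq:PDE} twice
and using \eqref{eq:affine}, we get
\begin{equation}\label{eq:F}
 \partial_tF=\bigl(LF+8F_s-2\ip{A\nabla\Psi}{\nabla F}\bigr)
 -\bigl(2\ip{A\nabla\Psi_e}{\nabla\Psi_e}+8\Psi_e\Psi_{es}+8\Psi_sF\bigr).
\end{equation}
Suppose that $e^{-Ct}\Psi_{ee}$ takes a negative value on
$[0,T]\times\cP\times\mathbb S^d$. By (i) it attains its minimum, necessarily
at some $t>0$. There $F<0$, $\partial_tF\le CF$, and $\nabla\Psi_e=Fe$,
because $e$ is an eigenvector of the Hessian.

The first bracket in \eqref{eq:F} is nonnegative at this point. This is clear
in the interior of $\cP$. On the boundary it follows from
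\eqref{eq:boundary}, since $LF\ge0$, $\Theta^T\nabla F=0$ and $F_s\ge0$. The
second bracket is at most $C_0|F|$, with $C_0$ independent of $C$, because
$\nabla\Psi$ and $|A||\nabla^2\Psi|$ are bounded by (i). Thus
$C_0F\le\partial_tF\le CF$, which is impossible when $C>C_0$.

(iii) Let $Z=\int e^{-V}$. By \eqref{eq:boundary}, $h_t(z,|z|^2)$ is the
bounded solution of the heat equation on $\R^d$ starting from $e^{-V}$. Hence
$h_T(0)\sim Z(4\pi T)^{-d/2}$. Polar coordinates in $y$ give
$\int\omega_0\,dz\,dy=\pi Z$, so $\omega_T(0)\sim\pi Z(4\pi T)^{-d/2-1}$.
Therefore $\kappa_T=2\omega_T(0)/h_T(0)\sim1/(2T)$, and (iii) follows.
\end{proof}

\subsection{The extension outside the paraboloid}

For $\xi=(m,w)\in\R^d\times\R^d$, put
\[
 Q(\xi)=|m|^2-|w|^2,\qquad\eta(\xi)=(m,Q(\xi)).
\]
A $d$-dimensional subspace $\Pi$ is \emph{spacelike} if $Q$ is positive
definite on it. If $\pi_1,\dots,\pi_d$ is a $Q$-orthonormal basis of $\Pi$, we
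write $\tr_\Pi M=\sum_iM(\pi_i,\pi_i)$ for a bilinear form $M$. Completing the
basis by vectors with $Q=-1$ shows that
\begin{equation}\label{eq:spacelike}
 \sum_i\ip a{\pi_i}^2\ge Q(a)\qquad(a\in\R^{2d}).
\end{equation}
Gradients and Hessians below are the Euclidean ones.

\begin{lemma}\label{lem:ext}
Fix $T>0$. For each $0<\delta<1$ there is a function $v_t(\xi)$ on
$[0,T]\times\R^{2d}$, even and smooth in $\xi$, which is locally Lipschitz in
$t$ together with its $\xi$-derivatives, and satisfies
\begin{equation}\label{eq:global}
 |\nabla v_t(\xi)|\le C(1+|\xi|),\qquad
 \nabla^2v_t(a,a)\ge C\min\{Q(a),0\}.
\end{equation}
On each bounded set, for almost every $t$ and every spacelike $\Pi$,
\begin{gather}
 \partial_tv+Q(\nabla v)\le\tr_\Pi\nabla^2v+C'\delta,\label{eq:sub}\\
 v_0\le\Phi\circ\eta+C'\delta,\qquad
 v_T\ge\Psi_T(0)+\tfrac12\kappa_TQ-C'\delta.\label{eq:ends}
\end{gather}
The constants $C,C'$ do not depend on $\delta$ or $\Pi$.
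\end{lemma}

\begin{proof}
Let $\ell_{t,\zeta}$ be the affine function tangent to $\Psi_t$ at
$\zeta\in\cP$, and define
\[
 u_t(\xi)=\sup_{\zeta\in\cP}\ell_{t,\zeta}(\eta(\xi)).
\]
By Lemma~\ref{lem:flow}(i), the coefficients of $\ell_{t,\zeta}$ and their
time derivatives are bounded, and $\ell_{t,\zeta}\to\ell_{t,\infty}$ as
$\zeta\to\infty$. So the supremum is attained on $\cP\cup\{\infty\}$, and $u$
is locally Lipschitz. The Hessian of $\ell_{t,\zeta}\circ\eta$ is a bounded
nonnegative multiple of the form $Q$. Thus $u_t+C|w|^2$ is convex, and $u_t$
satisfies \eqref{eq:global} in the sense of distributions. Convexity of $\Phi$
gives $u_0\le\Phi\circ\eta$, and the choice $\zeta=0$ gives
$u_T\ge\Psi_T(0)+\frac12\kappa_TQ$.

Let $v_t=u_t*\chi$, where $\chi$ is an even mollifier supported in the ball of
radius $\delta$. Then \eqref{eq:global} and \eqref{eq:ends} hold. We prove
\eqref{eq:sub} in two steps.

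\medskip\noindent\emph{Step 1.} We show that, at almost every $(t,\xi)$,
\begin{equation}\label{eq:subu}
 \partial_tu+Q(\nabla u)\le\tr_\Pi\nabla^2u
 \qquad\text{for every spacelike }\Pi.
\end{equation}
Take a point at which $u$ is differentiable, and twice differentiable in $\xi$
in the sense of Alexandrov. Write $\eta=\eta(\xi)$. Let
$\ell=\ell_{t,\zeta}$ attain the supremum. Then $\partial_tu=\partial_t\ell$
and $\nabla u=\nabla(\ell\circ\eta)$, and a direct computation gives
$Q(\nabla u)=\ip{A(\eta)\nabla\ell}{\nabla\ell}$. If $\zeta=\infty$, then
$\tr_\Pi\nabla^2u\ge2d\,\ell_s$, and \eqref{eq:subu} follows because
$\ell_{t,\infty}$ solves \eqref{eq:PDE}.

Otherwise put $e=\eta-\zeta$ and $H=\nabla^2\Psi_t(\zeta)$. As a function of
$\zeta$, the quantity $\ell_{t,\zeta}(\eta)$ has gradient $He$ and Hessian
$\partial_eH-H$. It therefore does not decrease when $\zeta$ moves toward
$\eta$. Since $\eta$ is not interior to $\cP$, we may assume that
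$\zeta=(z,|z|^2)$. Maximality over $\cP$ gives
\begin{equation}\label{eq:KKT}
 \Theta^THe=0,\qquad\sigma:=\ip{He}\nu\le0 .
\end{equation}
Put $P=\Theta^TH\Theta\succeq0$, and let $\Lambda$ be the Laplacian of
$z\mapsto\ell_{t,(z,|z|^2)}(\eta)$. By \eqref{eq:boundary},
\[
 \Lambda=\tr(A(\zeta)\partial_eH)-\tr P+2d\sigma .
\]
We have $\partial_t\ell=\partial_t\Psi+\partial_e\partial_t\Psi$. Since $A$ is
affine, \eqref{eq:PDE} gives
\begin{align*}
 \partial_t\ell+\ip{A(\eta)\nabla\Psi}{\nabla\Psi}
 &=\tr(A(\eta)H)+\tr(A(\zeta)\partial_eH)\\
 &\quad+2d\Psi_s+2d\sigma-2\ip{A(\zeta)\nabla\Psi}{He}.
\end{align*}
The last term vanishes by \eqref{eq:KKT}, and $\tr(A(\eta)H)=\tr P+4\sigma$ by
\eqref{eq:affine}. Hence
\begin{equation}\label{eq:time}
 \partial_tu+Q(\nabla u)=\Lambda+2\tr P+2d\Psi_s+4\sigma
 \le\Lambda+2\tr P+2d\Psi_s .
\end{equation}

Now let $J$ be the $(d+1)\times d$ matrix with columns $D\eta(\xi)\pi_i$.
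Applying \eqref{eq:spacelike} to the gradients of linear functions of $\eta$,
we find $JJ^T\succeq A(\eta)$. So $M=\Theta^THJ$ satisfies
\[
 MM^T\succeq\Theta^THA(\eta)H\Theta=P^2,
\]
where the equality uses \eqref{eq:affine}, \eqref{eq:boundary} and
\eqref{eq:KKT}. By polar decomposition and monotonicity of the matrix square
root, some orthogonal matrix $O$ has $\tr(O^TM)=\tr(MM^T)^{1/2}\ge\tr P$.
For $a\in\R^d$ put $\xi_a=\xi+\sum a_i\pi_i$ and
$\zeta_a=(z+Oa,|z+Oa|^2)$. Then $u_t(\xi_a)\ge\ell_{t,\zeta_a}(\eta(\xi_a))$,
with equality at $a=0$. Comparing Laplacians in $a$ at $0$,
\[
 \tr_\Pi\nabla^2u\ge\Lambda+2\tr(O^TM)+2d\Psi_s\ge\Lambda+2\tr P+2d\Psi_s .
\]
Together with \eqref{eq:time}, this proves \eqref{eq:subu}.

\medskip\noindent\emph{Step 2.} The singular part of the distributional
Hessian of $u_t$ is positive semidefinite. Convolving \eqref{eq:subu}
therefore gives $\partial_tv+Q(\nabla u)*\chi\le\tr_\Pi\nabla^2v$. Moreover,
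\[
 \bigl(Q(\nabla u)*\chi-Q(\nabla v)\bigr)(\xi)
 =\frac12\iint Q\bigl(\nabla u(\xi_1)-\nabla u(\xi_2)\bigr)
 \chi(\xi-\xi_1)\chi(\xi-\xi_2)\,d\xi_1d\xi_2 .
\]
It remains to bound the value of $Q$ here from below by $-C'\delta$, when
$|\xi_1-\xi_2|\le2\delta$. Let $\ell_i$ attain the supremum at $\xi_i$, and
write
\[
 q=(\ell_1-\ell_2)\circ\eta=\alpha Q+\ip\beta m+\gamma,
 \qquad\text{so that}\qquad
 Q(\nabla q)=|\beta|^2-4\alpha\gamma+4\alpha q .
\]
Two functions tangent to $\Psi_t$ at points of $\partial\cP$ lie below
$\Psi_t$, and each touches it on $\partial\cP$. So their difference
$\alpha|z|^2+\ip\beta z+\gamma$ has a real zero, and
$|\beta|^2\ge4\alpha\gamma$. This inequality passes to the limit
$\ell_{t,\infty}$. Next, $q(\xi_1)\ge0\ge q(\xi_2)$ gives
$q(\xi_1)=O(\delta)$. Finally,
$\nabla u(\xi_1)-\nabla u(\xi_2)=\nabla q(\xi_1)+O(\delta)$. All coefficients
are bounded, so the required estimate holds on bounded sets.
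\end{proof}

\section{The block-wise cost inequality}\label{sec:block}

We now transport a graph along the flow, until the Gaussian lemma applies.

\begin{proposition}\label{prop:area}
Let $\Phi:\R^d\times\R\to\R$ be convex and admissible, and let
$W:\R^d\to\R^d$ be odd and $1$-Lipschitz. Then
\begin{equation}\label{eq:area}
 \int e^{-\Phi(m,|m|^2-|W|^2)}\sqrt{\det(\Id-DW^TDW)}\,dm
 \le\int e^{-\Phi(z,|z|^2)}\,dz .
\end{equation}
\end{proposition}

\begin{proof}
Put $\xi_0(m)=(m,W(m))$. It suffices to integrate on the left over a centered
ball $D$. For large $C$, replacing $\Phi$ by $\max\{\Phi,s-C\}$ does not change
the left side and does not increase the right side. By \eqref{eq:approx} we
may then assume that $\Phi$ is Lipschitz. Next replace $\Phi$ by
$\max\{\Phi,\frac b2s-c_0\}$, with $b/2$ larger than its Lipschitz constant and
$c_0$ so large that the left side is again unchanged. Mollifying with an even
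kernel changes $\Phi$ by a uniformly small amount. After these steps $\Phi$ is
as in Section~\ref{sec:flow}.

Fix $T$ and $\delta$, take $v$ from Lemma~\ref{lem:ext}, and let $\xi_t(m)$
solve
\[
 \dot\xi_t=(\nabla_mv_t,-\nabla_wv_t)(\xi_t),
\]
starting from $\xi_0(m)$. By \eqref{eq:global}, the flow is a global odd
diffeomorphism, and the trajectories with $m\in D$ stay in a bounded set
independent of $\delta$. For the difference $a_t$ of two trajectories,
$Q(a_0)\ge0$, and \eqref{eq:global} gives
$\frac d{dt}Q(a_t)\ge2C\min\{Q(a_t),0\}$. Hence $Q(a_t)\ge0$ for all $t$.

At a point of differentiability of $W$, let $G_t$ be the Gram matrix of the
columns of $D\xi_t$ for the form $Q$. Then $G_0=\Id-DW^TDW$ and
$\dot G_t=2D\xi_t^T\,\nabla^2v_t\,D\xi_t$. Suppose $\det G_0>0$. By
\eqref{eq:global}, $G_t$ is nondecreasing, so the range $\Pi_t$ of $D\xi_t$
remains spacelike. For almost every $t$, \eqref{eq:sub} gives
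\[
 \frac d{dt}\Bigl(v_t(\xi_t)-\frac12\log\det G_t\Bigr)
 =\partial_tv+Q(\nabla v)-\tr_{\Pi_t}\nabla^2v\le C'\delta .
\]
Integrating in $t$ and using \eqref{eq:ends}, we obtain, almost everywhere on
$D$,
\[
 e^{-\Phi(\eta(\xi_0))}\sqrt{\det G_0}\le
 e^{C'(T+2)\delta}\,e^{-\Psi_T(0)}\,e^{-\kappa_TQ(\xi_T)/2}\sqrt{\det G_T}.
\]
Write $\xi_T=(\frac{x+y}2,\frac{x-y}2)$. Then $Q(\xi_T)=\ip xy$, the matrix
$G_T$ is the symmetric part of $Dx^TDy$, and $x,y$ satisfy the hypotheses of
Lemma~\ref{lem:gauss}. Thus the integral over $D$ is at most
$e^{C'(T+2)\delta}e^{-\Psi_T(0)}(2\pi/\kappa_T)^{d/2}$. Let $\delta\to0$, then
let $T\to\infty$, and apply Lemma~\ref{lem:flow}(iii).
\end{proof}

\begin{proposition}\label{prop:block}
Let $\Phi$ be admissible on $E\times\R^{N-k}$. Let $f,g\ge0$ be bounded Borel
functions on $E$ with bounded supports, each invariant under every $R_j$,
$j>k$. If
\[
 \sqrt{f(x)g(y)}\le\exp\Bigl(-\Phi\Bigl(\frac{x+y}2,[x,y]\Bigr)\Bigr)
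 \qquad(x,y\in E),
\]
then $I:=(\int f\int g)^{1/2}\le\int_Ee^{-\Phi(z,[z,z])}\,dz$.
\end{proposition}

\begin{proof}
We may assume $I>0$.

\medskip\noindent\emph{One block, with $\Phi$ finite and convex.}
Let $\nabla\varphi$ push $f/\!\int f$ to $g/\!\int g$. By uniqueness we can
take $\varphi$ even. The graph of $\partial\varphi$ is parametrized by its
midpoint $m=\frac{x+y}2$, through
\[
 x(m)=\nabla\bigl(\varphi+\tfrac12|\cdot|^2\bigr)^*(2m),\qquad
 y(m)=\nabla\bigl(\varphi^*+\tfrac12|\cdot|^2\bigr)^*(2m).
\]
Thus $x=m+W$ and $y=m-W$, where $W$ is odd, $DW$ is symmetric, and $W$ is
$1$-Lipschitz by monotonicity. Under the transport plan the midpoint has a
density $\rho$, because its Lipschitz image $x(m)$ has one. Applying
\eqref{eq:MA} to both maps gives, $\rho$-almost everywhere,
\[
 \rho=\frac{f(x)}{\int f}\det(\Id+DW)=\frac{g(y)}{\int g}\det(\Id-DW).
\]
Since $\ip xy=|m|^2-|W|^2$, taking the geometric mean shows that $I\rho$ is at
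most the integrand on the left of \eqref{eq:area}. Now integrate.

\medskip\noindent\emph{Several blocks, with $\Phi$ convex.}
For large $C$ the hypothesis remains true for $\max\{\Phi,\sum s_j-C\}$. By
\eqref{eq:approx} we may assume that $\Phi$ is finite and
$\Phi\ge\sum s_j-C$. Fix the variables in all blocks except one, and apply the
previous case in that block. The marginals of $f$ and $g$ then satisfy the
hypothesis on the remaining blocks, with
\[
 \widetilde\Phi(\tilde m,\tilde s)=
 -\log\int e^{-\Phi(z,\tilde m,|z|^2,\tilde s)}\,dz .
\]
The exponent is convex in $(z,\tilde m,\tilde s)$, since $\Phi$ is convex and
nondecreasing in the argument $|z|^2$. So $\widetilde\Phi$ is finite, convex
and admissible, and we conclude by induction.

\medskip\noindent\emph{General $\Phi$.}
Let $A_a=\{f\ge e^{-a}\}$ and $B_b=\{g\ge e^{-b}\}$. Apply the convex case to
their indicators and to the function equal to $0$ on
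$\{\Phi\le\frac{a+b}2\}$ and to $+\infty$ elsewhere. This gives
\[
 \sqrt{|A_a|\,|B_b|}\le\bigl|\{z:\Phi(z,[z,z])\le\tfrac{a+b}2\}\bigr| .
\]
Multiply by $e^{-(a+b)/2}$ and use the Pr\'ekopa--Leindler inequality on the
line, noting that $\int f=\int|A_a|e^{-a}\,da$.
\end{proof}

\section{Symmetrization and the proof of the main theorem}\label{sec:sym}

For $I\subset\{1,\dots,N\}$ put $R_I=\prod_{i\in I}R_i$. For an upper
semicontinuous $f\ge0$ of compact support, define
\[
 S_If(x)=\sup\Bigl\{\min\{f(a),f(\tilde a)\}:\
 x=\frac{a+R_I\tilde a}2,\ \ a_i=\tilde a_i\text{ for }i\notin I\Bigr\}.
\]
The set $\{S_If\ge t\}$, $t>0$, is obtained from $\{f\ge t\}$ by replacing
each fiber $F$ parallel to $\bigoplus_{i\in I}E_i$ by $\frac12(F-F)$. Hence
$S_If$ is upper semicontinuous with compact support, and $\int S_If\ge\int f$
by the Brunn--Minkowski inequality. Moreover, $S_If$ is invariant under $R_I$
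and under every $R_{I'}$ which preserves $f$.

\begin{lemma}\label{lem:sym}
Let $c$ satisfy the weak Steiner condition, let $j<N$, and put
$J=\{j+1,\dots,N\}$. Suppose that $g$ is invariant under $R_jR_J$ and that
\begin{equation}\label{eq:pair}
 f(x)^{1/p}g(y)^{1/p'}\le e^{-c(x,y)/p}\qquad\text{for all }x,y.
\end{equation}
Then \eqref{eq:pair} also holds for the pair $S_{\{j\}}f$, $S_Jg$.
\end{lemma}

\begin{proof}
Write $x=\frac12(a+R_j\tilde a)$ and $y=\frac12(b+R_J\tilde b)$ as in the
definition. By \eqref{eq:WS} and the invariance of $c$,
\[
 c(x,y)\le\max\{c(a,b),c(R_j\tilde a,R_J\tilde b)\}
 =\max\{c(a,b),c(\tilde a,R_jR_J\tilde b)\}.
\]
Since $g(R_jR_J\tilde b)=g(\tilde b)$, it follows that
\[
 e^{-c(x,y)/p}\ge\min\{f(a),f(\tilde a)\}^{1/p}\min\{g(b),g(\tilde b)\}^{1/p'}.
\]
Take the supremum over the representations of $x$ and $y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
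The functions $f=e^{-\phi}$ and $g=e^{-\psi/(p-1)}$ satisfy \eqref{eq:pair}. By
Lusin's theorem, it suffices to consider their restrictions to symmetric
compact sets on which they are continuous.

Apply Lemma~\ref{lem:sym} for $j=1,\dots,N-1$ in turn. The symmetry of $g$
required at the first step is evenness, and each step creates the symmetry
required at the next. The integrals do not decrease. At the end $f$ is even
and invariant under $R_1,\dots,R_{N-1}$, while $g$ is invariant under
$R_j\cdots R_N$ for every $j$. So both functions are invariant under every
$R_j$.

Let $\bar f,\bar g,\bar h$ be the functions on $\R^k$ obtained by integrating
$f,g,e^{-V}$ over $E$; there is no integration if $k=N$. For $\hat x,\hat y$
in one open orthant,
\[
 \bar f(\hat x)^{1/p}\,\bar g(\hat y)^{1/p'}\le\bar h(\hat x^{1/p}\hat y^{1/p'}).
\]
If $k=N$, this follows from \eqref{eq:lower} and \eqref{eq:pair}. If $k<N$,
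then $p=2$, and it follows from Proposition~\ref{prop:block} applied to
$f(\hat x,\cdot)$, $g(\hat y,\cdot)$ and
$\Phi(\hat x^{1/2}\hat y^{1/2},\cdot,\cdot)$. When $k=0$ we are done.
Otherwise $\bar f$ and $\bar g$ are unconditional, so the Pr\'ekopa--Leindler
inequality on an orthant $\mathcal O$ gives
\[
 2^{-k}\Bigl(\int f\Bigr)^{1/p}\Bigl(\int g\Bigr)^{1/p'}\le\int_{\mathcal O}\bar h .
\]
Summing over the $2^k$ orthants proves \eqref{eq:main}.
\end{proof}

\begin{remark}\label{rem:KLR}
The hypotheses of \cite[Theorem~1.1]{KLR} imply ours with $k=N$. Taking
$s_1=-s_2$ and $Y_1=Y_2$ in \eqref{eq:SC} gives
$c(x,y)\le c(R_jx,R_jy)$, and hence equality. Given this invariance,
\eqref{eq:SC} says that $c$ is midpoint convex in $(s,Y)$, which implies
\eqref{eq:WS}. Finally $\phi^c$ is even, and we apply
Theorem~\ref{thm:main} to $\psi=\max\{\phi^c,-i\}$ and let $i\to\infty$.
\end{remark}

\begin{proof}[Proof of Corollary~\ref{cor:model}]
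The cost \eqref{eq:model} is invariant under each $R_j$. The arguments of
$\Phi$ are affine in $(x_j,y_{j+1},\dots,y_N)$ when the other variables are
fixed, so \eqref{eq:WS} holds. Thus Theorem~\ref{thm:main} applies. Since
$2\ip{x_j}{y_j}\le|x_j|^2+|y_j|^2$, monotonicity and convexity of $\Phi$ give
$c_\Phi(x,y)\le V(x)+V(y)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:weights}]
Apply Corollary~\ref{cor:model} with $N=1$. Let $\Phi(m,s)=U_0(m)$ for
$s\le1$, let $\phi=U_1$ on $K$ and $\psi=U_2$ on $K^\circ$, and set all three
equal to $+\infty$ elsewhere.
\end{proof}

\section{Differentiation and a Brascamp--Lieb inequality}\label{sec:BL}

The second variation is most easily read from Proposition~\ref{prop:area}.

\begin{corollary}\label{cor:BL}
Let $\Phi$ be smooth, convex and admissible on $\R^n\times\R$, and suppose that
$e^{-V}$ is the density of a probability measure $\mu$, where
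$V(x)=\Phi(x,|x|^2)$. If $M=\nabla^2V+2\Phi_s(x,|x|^2)\Id$ is positive
definite, then every smooth even $f\in L^2(\mu)$ satisfies
\[
 \Var_\mu(f)\le\int\ip{M^{-1}\nabla f}{\nabla f}\,d\mu .
\]
\end{corollary}

\begin{proof}
Let $u\in C_c^\infty$ be even. Taking $W=\varepsilon\nabla u$ in
\eqref{eq:area} and comparing terms of order $\varepsilon^2$ gives
$\int2\Phi_s|\nabla u|^2d\mu\le\int\|\nabla^2u\|_{HS}^2d\mu$. With
$\mathcal Lu=\Delta u-\ip{\nabla V}{\nabla u}$, Bochner's formula turns this
into $\int(\mathcal Lu)^2d\mu\ge\int\ip{M\nabla u}{\nabla u}d\mu$. Hence
\[
 \int\bigl(-2f\mathcal Lu-(\mathcal Lu)^2\bigr)d\mu
 \le\int\bigl(2\ip{\nabla f}{\nabla u}-\ip{M\nabla u}{\nabla u}\bigr)d\mu
 \le\int\ip{M^{-1}\nabla f}{\nabla f}\,d\mu .
\]
The functions $\mathcal Lu$ are dense among even functions of mean zero in
$L^2(\mu)$ \cite{CFM}. So the supremum of the left side is $\Var_\mu(f)$.
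\end{proof}

When $\Phi$ is a function of $m$ plus a function of $s$, this follows from the
work of Cordero-Erausquin and Rotem \cite{CR}. Here the two variables may be
coupled.

\section{Examples and sharpness}\label{sec:examples}

\subsection{Coordinate blocks}

Let $k=N=n$. The model cost of \cite{KLR} is $pV(z)$, where
$z_i=|x_i|^{1/p}|y_i|^{1/p'}$ if $x_iy_i>0$ and $z_i=0$ otherwise. Take $n=2$,
$p>2$ and $V(x)=|x_1|^p+|x_2|^{p'}$. The cost is convex in $(x_1,y_2)$, so it
satisfies \eqref{eq:WS}. It is not convex in $x_2$, so \eqref{eq:SC} fails.
Theorem~\ref{thm:main} still gives \eqref{eq:main}, and by Young's inequality
the pair $\phi=V$, $\psi=(p-1)V$ is allowed and gives equality. Note that one
of the two exponents is below two. The weak Steiner condition is also
preserved when the cost is composed with any nondecreasing function, whereas
\eqref{eq:SC} is not.

\subsection{Strongly convex potentials}

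Let $V:\R^n\to\R$ be even, with $U=V-\frac12|\cdot|^2$ convex. The choice
$N=1$, $\Phi=U(m)+s/2$ shows that, for even $\phi,\psi$,
\[
 \phi(x)+\psi(y)\ge2V\Bigl(\frac{x+y}2\Bigr)-\frac{|x-y|^2}4
 \quad\Longrightarrow\quad
 \int e^{-\phi}\int e^{-\psi}\le\Bigl(\int e^{-V}\Bigr)^2 .
\]
This contains Klartag's inequality and the midpoint case of the strengthened
Pr\'ekopa--Leindler inequality \cite[Theorem~1.1]{CLR}. The constant $1/4$ is
optimal: for $U=0$, any larger constant would allow $\phi=0$ with $\psi$
quadratic. This case, in which the kernel is Gaussian, is close to the
saturation principle of Milman, Nakamura and Tsuji \cite{MNT} and may also
follow from it.

Our theorem gives the statement for sets as well. If $A,B$ are symmetric
compact sets and $V(\frac{x+y}2)-\frac18|x-y|^2\le1$ on $A\times B$, then
$|A||B|\le|\{V\le1\}|^2$. Equality holds for $A=B=\{V\le1\}$.

\subsection{Several blocks}

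Let $r\ge2$, and let $C$ be a convex body invariant under every $R_j$. Suppose
that symmetric compact sets $A,B$ satisfy $\frac12(A+B)\subset C$ and
$\sum_j\ip{x_j}{y_j}_+^{r/2}\le1$ on $A\times B$. Then
Corollary~\ref{cor:model} gives the sharp bound
\[
 |A|\,|B|\le\Bigl|C\cap\Bigl\{z:\sum_j|z_j|^r\le1\Bigr\}\Bigr|^2 .
\]
The sets $A,B$ need not be invariant under the block reflections.

We have not removed the invariance of $C$ when $N\ge2$. For one-dimensional
blocks and $r\to\infty$, doing so would imply the logarithmic
Brunn--Minkowski inequality, by taking $C$ close to a subspace. The question
in \cite{KLR} about restricting anisotropic potentials to arbitrary symmetric
bodies is therefore not answered here. Our treatment of blocks of dimension at
least two also requires $p=2$, and we do not classify the cases of equality.

\end{document}
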